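\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\RE}{\mathbb R}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ome}{\omega}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Stable and unstable embedded solitons for the NLS on tadpole graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dynamics near the embedded solitons of the focusing cubic NLS on a ring connected to one or more half-lines. These standing waves have their frequency in the continuous spectrum, and the energy has infinitely many negative directions at them. We prove that:
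1) a soliton of the first branch whose Evans function has no zeros in the closed upper half-plane is orbitally stable in the energy space, and nearby solutions relax to the dynamics of the isolated ring;
2) stable embedded solitons exist, both with a repulsive junction, where we also describe all small solutions, and on graphs with Kirchhoff vertices only;
3) on the Kirchhoff tadpole graph every embedded soliton of the first branch is unstable, and all branches are unstable near zero frequency, which is the cubic case of a conjecture of Noja, Pelinovsky and Shaikhova.
The main tool is a radiation condition, valid for all times, for small solutions of the cubic NLS on a half-line.
\end{abstract}

\maketitle

\section{Introduction}
In optics and in the theory of condensates, a standing wave $e^{-i\ome t}\Phi$ of the Non-Linear Schr\"odinger Equation (NLS) is observable when it survives small perturbations. The usual proofs of stability show that $\Phi$ is a local minimum of the energy at fixed mass \cite{GSS}. This is impossible for an \emph{embedded} soliton, whose frequency lies inside the continuous spectrum, because linear waves of lower frequency provide infinitely many directions of descent. Isolated embedded solitons are regarded as semi-stable at best \cite{YMK}. Yang and Akylas \cite{YA} asked whether nonlinearly stable embedded solitons can occur in a Hamiltonian system, and perturbative and numerical evidence that they can was given in \cite{Y} for a third order NLS. The analogous question for symmetry protected bound states in the continuum has been studied in models with finitely many modes \cite{BMK}.

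Cacciapuoti, Finco and Noja \cite{CFN} found branches of embedded solitons for the ordinary cubic NLS on the tadpole graph (TG), and left open the stability of their solutions. Much is now known about ground states and other positive solutions (see \cite{AST,NP,ACT} and the review \cite{KNP}), and about linear dispersion on the TG \cite{AAN}. For the embedded branches the closest work is by Noja, Pelinovsky and Shaikhova \cite{NPS}. They found the eigenvalue count inconclusive, conjectured instability near $\ome=0$, and checked it numerically in the cubic case. We are not aware of an earlier proof of nonlinear stability for an embedded soliton on a graph.

In the present paper we give a criterion for nonlinear stability and instability, and show that both occur. The main difficulty is to prove that the radiation emitted by the ring does not come back. On a half-line the cubic term is of long range and supports arbitrarily small solitons, so the radiation need not stay close to a linear wave. We show that its \emph{boundary values} nevertheless satisfy the linear outgoing condition, up to a small error in $L^2(\RE_t)$. For this we use the Zakharov--Shabat structure on the half-lines, in the spirit of the global relation of \cite{FIS} and of the microscopic conservation laws of \cite{HKV}. We also use a virial estimate of Kowalczyk, Martel and Mu\~noz \cite{KMM} (see \cite{CM} for the NLS). The instability is due to a mode of negative energy in the continuous spectrum, the mechanism analyzed in \cite{CPV} and proposed for the TG in \cite{NPS}.

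The model is the following. The graph $\GG=\GG_{\ell,N}$ consists of a ring $x\in[-L,L]$ with $\pm L$ identified, a neck $x\in[L,R]$ with $R=L+\ell$, and $N\ge1$ tails $y\in[0,\infty)$ attached at $x=R$. For $N=1$ it is the TG, whatever $\ell>0$ is. The \emph{core} is the union of ring and neck, and $\KK$ is the core together with the part $y\le 1$ of each tail. Functions in $H^1$ are continuous at the vertices. Let $H$ be the selfadjoint operator with quadratic form $\|\Psi'\|^2+\al|\Psi(L)|^2$, where $\al\ge0$. For $\al=0$ all vertex conditions are of Kirchhoff type. The equation
\begin{equation}\label{nls}
i\partial_t\Psi=H\Psi-|\Psi|^2\Psi
\end{equation}
is globally well posed in $H^1$ and preserves $\dom H$. It conserves the mass $M=\|\Psi\|^2$ and the energy $\EE=\frac12\langle\Psi,H\Psi\rangle-\frac14\|\Psi\|_{L^4}^4$ (see \cite{KNP}).

Write $\Psi=u+v$, with $u$ odd and $v$ even under the reflection of the ring. Then $u$ vanishes at the junction and outside the ring, and
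\begin{align}
i\partial_tu&=-u''-|u|^2u-F,\qquad F=2|v|^2u+v^2\bar u,\label{odd}\\
i\partial_tv&=Hv-|v|^2v-2|u|^2v-u^2\bar v.\label{even}
\end{align}
In particular every odd solution of the periodic NLS solves \eqref{nls}.

\section{Embedded solitons and their modes}
Let $K$ and $\mathsf E$ be the complete elliptic integrals of modulus $k\in(0,1)$. The standing waves of \cite{CFN} that vanish outside the ring are
\[
\Phi_{\ome,n}(x)=\sqrt2\,km\cn(mx-K;k),\qquad m=\frac{2nK}{L},\quad \ome=m^2(1-2k^2),\quad n\ge1 .
\]
From $d\log K/d(k^2)\le 1/(2-2k^2)$ one gets $d\ome/dk<0$. The frequency ranges over $(-\infty,\ome_n)$, where $\ome_n=(n\pi/L)^2$, and the soliton is embedded for $\ome\ge0$. We put $\Phi_{\ome_n,n}=0$. We write $\Phi=\Phi_{\ome,n}$, $V=\Phi^2$ and $\OO=\{e^{i\vartheta}\Phi:\vartheta\in\RE\}$, and take distances in $H^1$. We also set $L_+=-\partial_x^2-\ome-3V$ and $L_-=-\partial_x^2-\ome-V$.

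Substituting $v=e^{-i\ome t}(ae^{-i\la t}+\bar be^{i\bar\la t})$ in the linearization of \eqref{even} gives
\begin{equation}\label{lin}
-a''-(2V+\ome+\la)a=Vb,\qquad -b''-(2V+\ome-\la)b=Va .
\end{equation}
For $\im\la\ge0$ let $\zeta=\sqrt{\ome+\la}$ and $\kappa=\sqrt{\la-\ome}$, both in the closed first quadrant. Asking that $a\propto e^{i\zeta y}$ and $b\propto e^{-\kappa y}$ on the tails amounts to
\begin{equation}\label{out}
a'(R)=iN\zeta a(R),\qquad b'(R)=-N\kappa b(R).
\end{equation}
We call $\la$, with $\im\la\ge0$, a \emph{mode} if \eqref{lin}--\eqref{out} has a nonzero even solution on the core. The vertex condition of $H$ at $x=L$ is always understood.

The modes are the zeros of the \emph{Evans function} $D(\la)$, the determinant of \eqref{out} on the even solutions with $(a,b)(0)=(1,0)$ and $(0,1)$. It is continuous in $(\la,\ome)$ and holomorphic for $\im\la>0$. A mode with $\im\la>0$ is an unstable eigenvalue. The map $(\la,a,b)\mapsto(-\bar\la,\bar b,\bar a)$ preserves modes. Integration by parts on the core gives
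\begin{equation}\label{flux}
N\im\kappa\,|b(R)|^2-N\re\zeta\,|a(R)|^2=\im\la\,(\|a\|^2-\|b\|^2).
\end{equation}

\begin{theorem}\label{t:crit}
\emph{(i)} Let $n=1$ and $\ome\le\ome_1$, and suppose that there are no modes. There are $\ve,C>0$ such that every solution with $\dist(\Psi(0),\OO)\le\ve$ satisfies
\begin{gather}
\sup_{t\ge0}\dist(\Psi(t),\OO)\le C\dist(\Psi(0),\OO),\label{orb}\\
\sup_{t\ge0}\|v(t)\|_{H^1}^2+\int_0^\infty\big(\|v\|_{H^1(\KK)}^2+\|F\|_{H^1}\big)\,dt\le C\|v(0)\|_{H^1}^2 .\label{rel}
\end{gather}
Moreover $v(t)\to0$ uniformly on compact sets as $t\to\infty$.

\emph{(ii)} For any $n$, if there is a mode with $\im\la>0$, then $\Phi_{\ome,n}$ is orbitally unstable in $H^1$.
\end{theorem}

No symmetry or spatial decay is required of the perturbation. If $S(t)$ is the flow on the isolated ring, \eqref{rel} gives $\sum_j\|u(j+1)-S(1)u(j)\|_{H^1}<\infty$. Hence every conserved quantity of the periodic NLS that is Lipschitz on bounded sets of $H^1$ has a limit along $u(t)$. Convergence to a standing wave cannot be asked for, since odd data never radiate.

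\begin{theorem}\label{t:stab}
There are no modes for $n=1$, so that Theorem \ref{t:crit}(i) applies, in the following cases.

\emph{(a)} $\al>0$, $\ell$ and $N$ are arbitrary, and $\ome\le\ome_1$ is close enough to $\ome_1$. The case $\ome=\ome_1$ describes all small solutions of \eqref{nls}.

\emph{(b)} $\al=0$, $N$ is any sufficiently large integer, $\ell=\ell(N)$ is suitably chosen, and $\ome$ lies in a nonempty open interval $I_N\subset(0,\ome_1)$.
\end{theorem}

\begin{theorem}\label{t:unst}
Let $\al=0$. There is a mode with $\im\la>0$, so that $\Phi_{\ome,n}$ is linearly and orbitally unstable, in the following cases.

\emph{(a)} On every $\GG_{\ell,N}$, for every $n$, if $\ome<\ome_n$ is close enough to $\ome_n$.

\emph{(b)} On the TG, for $n=1$ and every $\ome\in[0,\ome_1)$.

\emph{(c)} On the TG, for every $n$, if $|\ome|$ is small enough.
\end{theorem}

For $\al=0$ the operator $H$ has a threshold resonance. We therefore use $H_1=H+\chi$ as a reference, where $\chi$ is the indicator function of the ring.

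\begin{lemma}\label{l:green}
The kernel $G_E$ of $(H_1-E)^{-1}$ on even functions extends continuously to $\im E\ge0$, and
\[
(1+|E|)^{1/2}|G_E(x,x')|+|\partial_xG_E(x,x')|\le C,\qquad x\in\KK,\quad x'\in\GG .
\]
\end{lemma}

\begin{proof}
Put $\zeta=\sqrt E$. On functions supported on the tails and with zero sum over them, the kernel is $\zeta^{-1}\sin(\zeta y_<)e^{i\zeta y_>}$. It satisfies the bound because $y_<\le1$.

On functions that agree on all tails, use the coordinate $x=R+y$ there. The kernel is $\phi(x_<)f(x_>)/J$. Here $\phi$ is the even solution with $\phi(0)=1$, $f$ is the solution equal to $e^{i\zeta y}$ on the tails, and $J(E)=\phi'(R-)-iN\zeta\phi(R)$. The standard bounds are
\[
|\phi|+\frac{|\phi'|}{1+|\zeta|}\le Ce^{x\im\zeta}\quad(x\le R+1),\qquad |f|+\frac{|f'|}{1+|\zeta|}\le Ce^{(R-x)\im\zeta}.
\]
So it suffices to prove $|J|\ge c(1+|\zeta|)e^{R\im\zeta}$. We have $J\neq0$ for $\im E>0$ by selfadjointness, for $E>0$ because $\phi$ is real, and for $E\le0$ because $\phi(R)>0$ and $\phi'(R-)>0$. For large $|\zeta|$, with $w=e^{2i\zeta L}$,
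\[
J=-\tfrac{i\zeta}4e^{-i\zeta R}\big[(N+1)(3-w)+(N-1)e^{2i\zeta\ell}(3w-1)+O(|\zeta|^{-1})\big].
\]
Since $|3w-1|\le|3-w|$ for $|w|\le1$, the bracket has modulus at least $4-o(1)$.
\end{proof}

Let $\mathsf G(E)=\chi G_E\chi$, acting on even functions in $L^2(-L,L)$. Then $\la$ is a mode if and only if $1$ is an eigenvalue of the compact operator
\begin{equation}\label{BS}
\mathsf Q(\la)=\begin{pmatrix}\mathsf G(\ome+\la)&0\\0&\mathsf G(\ome-\bar\la)^*\end{pmatrix}
\begin{pmatrix}1+2V&V\\V&1+2V\end{pmatrix}.
\end{equation}
Since $\|\mathsf Q(\la)\|=O(|\la|^{-1/2})$, the modes are bounded, locally uniformly in $\ome$. Hence the absence of modes is an open condition on $\ome$. By Hurwitz's theorem, so is the existence of a mode with $\im\la>0$.

\section{Nonlinear dynamics}
We write $\hat f(E)=(2\pi)^{-1/2}\int e^{iEt}f(t)\,dt$, and denote by $\eta$ the restriction of $v$ to any one of the tails.

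\subsection{Local estimates}

\begin{lemma}\label{l:local}
Let $v\in C(\RE;\dom H)$ be even and solve
\begin{equation}\label{ref}
i\partial_tv=H_1v-|v|^2v-f,
\end{equation}
where $f\in L^2(\RE\times\GG)$ is supported on the ring. Suppose that $B=\sup_t\|v\|_{H^1}$ is small, and put $Z=B+\|f\|_{L^2}$. Then
\begin{gather}
\|(1+|E|)^{1/2}\hat v(\cdot,x)\|_{L^2}+\|v'(\cdot,x)\|_{L^2}\le CZ,\qquad x\in\KK,\label{loc1}\\
\|\eta(\cdot,y)\|_{L^2}\le C(1+y)Z,\qquad 0\le y\le 1/(2B).\label{loc2}
\end{gather}
For all $y\geq 0$ one has $\|\eta(\cdot,y)\|_{L^2}\le Ce^{y}Z$.
\end{lemma}

\begin{proof}
Let $I=[-t_0-1,t_0+1]$, $X=\|v\|_{L^2(I;H^1(\KK))}$ and $2\le A\le1/(2B)$. Let $\rho(y)$ be the product of $\int_0^ye^{-2y'/A}dy'$ and a fixed smooth cutoff that vanishes near $0$ and equals $1$ for $y\ge1$. With $w=e^{-y/A}\eta$,
\begin{align*}
\frac d{dt}\int_0^\infty\rho\im(\bar\eta\eta')&=\int_0^\infty\Big(2\rho'|\eta'|^2-\frac12\rho'''|\eta|^2-\frac12\rho'|\eta|^4\Big)\\
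&=2\int_1^\infty|w'|^2-\frac P2+O(\|\eta\|_{H^1(0,1)}^2),
\end{align*}
where $P=\int_1^\infty e^{2y/A}|w|^4$. An integration by parts gives
\[
P\le2A\int_1^\infty e^{2y/A}|w|^3|w'|\le2AB\,P^{1/2}\|w'\|_{L^2(1,\infty)},
\]
so $P\le\int_1^\infty|w'|^2$. Since $|\rho|\le A$, we obtain $\|w'\|_{L^2(I\times(1,\infty))}\le CX_A$, with $X_A=X+\sqrt AB$. Consequently
\begin{equation}\label{vir}
\|\eta(\cdot,y)\|_{L^2(I)}\le Ce^{y/A}\sqrt{1+y}\,X_A,\qquad \|\eta'\|_{L^2(I\times(A,2A))}\le CX_A .
\end{equation}

Take a cutoff $\theta(t)$ supported in $I$ and equal to $1$ on $[-t_0,t_0]$. Take a cutoff $\theta_A$ on $\GG$, equal to $1$ on the core and for $y\le A$, vanishing for $y\ge2A$, and varying on the scale $A$. Then $\tilde v=\theta\theta_Av$ solves $i\partial_t\tilde v=H_1\tilde v-\tilde f$, with
\[
\tilde f=\theta f+\theta\theta_A|v|^2v-i\dot\theta\theta_Av-\theta(2\theta_A'v'+\theta_A''v).
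\]
By \eqref{vir},
\begin{align*}
\|\tilde f\|_{L^1_xL^2_t}&\le C\big(\|f\|+B^2A^{3/2}X_A+\sqrt AB+A^{-1/2}X_A\big)\\
&\le C\big(\sqrt AZ+A^{-1/2}X\big).
\end{align*}
The transform of $\tilde v$ is $G_E$ applied to that of $\tilde f$. By Lemma \ref{l:green} and Plancherel's theorem, the left side of \eqref{loc1}, written for $\tilde v$, is at most $C\|\tilde f\|_{L^1_xL^2_t}$. The two end intervals of $I$ contribute $O(B)$ to $X$, so $X\le C(\sqrt AZ+A^{-1/2}X)$. Fixing $A$ large gives $X\le CZ$, and $t_0\to\infty$ gives \eqref{loc1}. The remaining bounds are \eqref{vir} with $A=\max(y,2)$ and with $A=2$.
\end{proof}

\subsection{The radiation condition}
The right sides in Lemma \ref{l:local} contain $B$, which the conservation laws do not control near an embedded soliton. The next lemma supplies the missing information.

\begin{lemma}\label{l:rad}
Consider a sequence of solutions as in Lemma \ref{l:local} with $B\to0$, and numbers $Y>0$ such that $Z=O(Y)$ and $\sup_{t\le0}\|v(t)\|=o(Y)$. Let $g=\eta(\cdot,0)$ and $h=\eta'(\cdot,0)$. Then, for every $\Lambda>0$,
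\[
\|\hat h-i\sqrt E\,\hat g\|_{L^2(-\Lambda,\Lambda)}=o(Y).
\]
\end{lemma}

\begin{proof}
Put $q=\eta/\sqrt2$, so that $iq_t+q''+2|q|^2q=0$, and rescale $g,h$ accordingly. We may pass to a subsequence along which $Y^{-2}Q(\hat g,\hat h)\,dE$ converges vaguely for every Hermitian form $Q$ with coefficients continuous in $E$. Call the limit $[Q]$. We have to show that the measure $[\,|h-i\sqrt Eg|^2]$ is zero.

\emph{Negative energies.} Let $E=-\xi^2$, with $\xi>0$ in a compact set. For fixed $y$, solving the transformed equation as an ODE gives
\[
\hat q(E,y)=\hat ge^{-\xi y}+(\hat h+\xi\hat g)\,\xi^{-1}\sinh\xi y+o(Y)
\]
in $L^2_E$, because the cubic term is $O(B^2Y)$ by \eqref{loc2}. The left side has norm at most $C(1+y)Y$. Since $y$ is arbitrary, $[\,|h+\xi g|^2]=0$ on $E<0$.

\emph{An exact flux identity.} Fix $z$ with $\re z>0$ and $\im z\ne0$. For $B$ small the equation
\[
\Gamma(t,y)=\int_y^\infty e^{-z(y'-y)}(q+\bar q\,\Gamma^2)(t,y')\,dy'
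\]
has a unique small solution in $H^1(0,\infty)$. It depends smoothly on $q\in L^2$, and $\|\Gamma\|_{H^1}\le C_z\|q\|$. Thus $\Gamma'=z\Gamma-q-\bar q\Gamma^2$. Moreover
\begin{equation}\label{ric}
-i\Gamma_t=(z^2+2|q|^2)\Gamma-(zq+q')+(\bar q'-z\bar q)\Gamma^2 .
\end{equation}
Indeed, by the NLS the difference $\Xi$ of the two sides satisfies $\Xi'=(z-2\bar q\Gamma)\Xi$. It belongs to $L^2$, so it vanishes. These equations give $\partial_t(\bar q\Gamma)=-i\partial_y\big((\bar q'-z\bar q)\Gamma+|q|^2\big)$. With $\gamma=\Gamma(\cdot,0)$ we get
\begin{equation}\label{cons}
\frac d{dt}\int_0^\infty\bar q\,\Gamma\,dy=i\big((\bar h-z\bar g)\gamma+|g|^2\big).
\end{equation}

At $y=0$, Eq.~\eqref{ric} reads $-i\dot\gamma=z^2\gamma-(zg+h)+O(B^2(|g|+|h|))$. As $\gamma$ is bounded and $z^2\notin\RE$, it follows that $\gamma\in L^2$ and
\[
\hat\gamma=\frac{z\hat g+\hat h}{z^2+E}+o(Y)\quad\text{in }L^2 .
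\]
Let $\tilde q(t,\xi)$ be the spatial Fourier transform of $q$, extended by zero to $y<0$. Uniformly in $t$,
\[
\int_0^\infty\bar q\,\Gamma\,dy=\int\frac{|\tilde q(t,\xi)|^2}{z-i\xi}\,d\xi+o(Y^2).
\]
For $t\le0$ this is $o(Y^2)$. For each solution choose $t_*$ so large that $g$ and $h$ are $o(Y)$ in $L^2(t_*,\infty)$. Along a subsequence, $Y^{-2}|\tilde q(t_*,\xi)|^2d\xi$ converges vaguely to a finite measure $\nu\ge0$. Integrate \eqref{cons} over $(-\infty,t_*)$, use Plancherel's theorem, and pass to the limit with the help of \eqref{loc1}. For all $z$ as above,
\begin{equation}\label{meas}
\int\frac{d\nu(\xi)}{z-i\xi}=\int\frac{i\,d[\,|h|^2+E|g|^2]+2z\,d[\im\bar gh]}{z^2+E},
\end{equation}
where the measures on the right are finite and real.

\emph{Zero energy.} Multiply \eqref{meas} by $z^2$ and let $z\to0$ with $\arg z=\pi/4$. Dominated convergence gives $[\,|h|^2](\{0\})=0$.

\emph{Positive energies.} Take real parts in \eqref{meas} and let $z$ approach the negative imaginary half-axis, testing against a compactly supported function of $\im z$. The left side converges to $\pi\nu$ on $(-\infty,0)$. On the right, the energies for which $z^2+E$ stays away from zero contribute nothing, since the integrand becomes purely imaginary. For the others, $E=\xi^2$ with $\xi>0$, and the integrand equals
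\[
\frac{d[\,|h+i\xi g|^2]}{2\xi(z-i\xi)}-\frac{d[\,|h-i\xi g|^2]}{2\xi(z+i\xi)} .
\]
Therefore the restriction of $\nu$ to $(-\infty,0)$ is the image of $-[\,|h-i\xi g|^2]/(2\xi)$ under $E\mapsto-\sqrt E$. One of these measures is nonnegative and the other is nonpositive, so both vanish.
\end{proof}

\subsection{Proof of Theorem \ref{t:crit}}

\begin{lemma}\label{l:key}
Suppose that there are no modes. There are $\ve,C>0$, independent of $T$, such that $\dist(\Psi(t),\OO)\le\ve$ on $[0,T]$ implies
\[
\sup_{[0,T]}\|v\|_{H^1}+\|v\|_{L^2(0,T;H^1(\KK))}\le C\|v(0)\|_{H^1}.
\]
\end{lemma}

\begin{proof}
By density we may assume $\Psi(0)\in\dom H$. Continue $v$ outside $[0,T]$ by solving $i\partial_tv=H_1v-|v|^2v$. Then \eqref{ref} holds on $\RE$ with
\[
f=\mathbf 1_{[0,T]}\,\chi\big((1+2|u|^2)v+u^2\bar v\big).
\]
Put $\delta=\|v(0)\|_{H^1}$ and $Y=\|\chi v\|_{L^2((0,T)\times\GG)}$, so that $\|f\|\le CY$. The conservation laws of the auxiliary equation give $\|v\|_{H^1}\le C\delta$ for $t\le0$, and $B\le C\sup_{[0,T]}\|v\|_{H^1}\le C\ve$.

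\emph{Step 1.} On the ring $\|F\|_{H^1}\le C\|v\|_{L^2}^{1/2}\|v\|_{H^1}^{3/2}$. By \eqref{odd} and Lemma \ref{l:local}, $M[u]$ and $\EE[u]$ vary on $[0,T]$ by at most
\begin{equation}\label{var}
C\int_0^T\|F\|_{H^1}dt\le CY^{1/2}(B+Y)^{3/2}.
\end{equation}
Now $M[\Psi]=M[u]+M[v]$ and $\EE[\Psi]=\EE[u]+\EE[v]+O(M[v])$ are conserved. Hence $B^2\le C\delta^2+CY^{1/2}(B+Y)^{3/2}$, which gives $B\le C(\delta+Y)$. By Lemma \ref{l:local} it remains to prove $Y\le C\delta$. If this fails for every $\ve$ and $C$, there is a sequence of solutions and times $T$ with $\ve\to0$ and $\delta=o(Y)$. Lemma \ref{l:rad} applies to it.

\emph{Step 2.} On the core $\hat v$ solves $-\hat v''+(\chi-E)\hat v=\hat f+\widehat{|v|^2v}$, and the last term is $o(Y)$ in $L^2$. The quantity
\[
r(E)=\hat v'(E,R-)-iN\sqrt E\,\hat v(E,R)
\]
is the sum of $\hat h-i\sqrt E\hat g$ over the tails. It is $O(Y)$ in $L^2(\RE)$ by \eqref{loc1}, and $o(Y)$ on bounded intervals by Lemma \ref{l:rad}. Its contribution to $\hat v$ is $G_E(\cdot,R)\,r(E)$, which is $o(Y)$ because $|G_E|\le C(1+|E|)^{-1/2}$. Thus
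\begin{equation}\label{closed}
v=\mathsf G(i\partial_t)f+o(Y)\qquad\text{in }L^2(\RE\times(-L,L)).
\end{equation}

\emph{Step 3.} Let $\vartheta(t)=\arg\int\Phi u\,dx$ on $[0,T]$, extended to $\RE$ with slope $-\ome$. If $\Phi=0$ take $\vartheta=-\ome t$. Then $u=e^{i\vartheta}\Phi+O(\ve)$ in $H^1$, and $\dot\vartheta=-\ome+O(\ve)$ by \eqref{odd}. We claim that
\begin{equation}\label{conj}
\|e^{-i\vartheta}\mathsf G(i\partial_t)e^{i\vartheta}-\mathsf G(\ome+i\partial_t)\|_{L^2\to L^2}\to0 .
\end{equation}
The symbol $\mathsf G$ is bounded and uniformly continuous on $\RE$, so it is the uniform limit of its convolutions with Fej\'er kernels. It is enough to treat one such convolution. The corresponding operator enlarges supports in $t$ by at most some fixed $t_1$. Split a function into pieces supported on consecutive intervals of length $t_1$. Their images have bounded overlap, and $\vartheta+\ome t$ is constant up to $O(\ve t_1)$ within distance $t_1$ of each interval. The difference in \eqref{conj} is then $O(\ve t_1)$, which proves the claim.

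\emph{Step 4.} Let $W=\mathbf 1_{[0,T]}\,\chi\,(e^{-i\vartheta}v,e^{i\vartheta}\bar v)$. By \eqref{closed}, \eqref{conj} and their complex conjugates,
\[
\|(1-\mathsf Q(i\partial_t))W\|_{L^2((0,T)\times(-L,L))}=o(Y).
\]
As there are no modes, $1-\mathsf Q(\la)$ and its inverse are bounded and continuous for $\im\la\ge0$, and holomorphic for $\im\la>0$. By the Paley--Wiener theorem both multipliers are causal. Their compressions to $(0,T)$ are therefore inverse to each other, with norms bounded independently of $T$. We conclude that $Y\le\|W\|=o(Y)$, a contradiction.
\end{proof}

\emph{Proof of (i).} We first recall why $\Phi=\Phi_{\ome,1}\neq0$ is stable among odd functions. Consider $L_\pm$ on $(0,L)$ with Dirichlet conditions. Since $\Phi>0$ there, $L_-\ge0$ with kernel spanned by $\Phi$. The function $\Phi'$ has one zero, so $0$ is the second Neumann eigenvalue of $L_+$, and the second Dirichlet eigenvalue is positive. The first is negative because $\langle\Phi,L_+\Phi\rangle<0$. Finally $M[\Phi]=16K(\mathsf E-(1-k^2)K)/L$ has positive derivative in $k$, so $dM/d\ome<0$. Under these conditions (see \cite{GSS}) the functional
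\[
\mathcal W[u]=\EE[u]-\tfrac\ome2M[u]+C_0(M[u]-M[\Phi])^2,
\]
with $C_0$ large, satisfies $\mathcal W[u]-\mathcal W[\Phi]\asymp\dist(u,\OO)^2$ for odd $u$ near $\OO$. For $\Phi=0$ use $\mathcal W=\EE+M$.

As long as Lemma \ref{l:key} applies, \eqref{var} shows that $\mathcal W[u]$ varies by at most $C\|v(0)\|_{H^1}^2$. Since $\dist(\Psi,\OO)^2=\dist(u,\OO)^2+\|v\|^2_{H^1}$, a continuity argument gives \eqref{orb} and \eqref{rel}. By the last bound of Lemma \ref{l:local}, $\|\theta_Av(t)\|^2$ is integrable on $(0,\infty)$ for every $A$. It is also Lipschitz in $t$, so it tends to zero. The $H^1$ bound makes the convergence locally uniform.

\emph{Proof of (ii).} We follow \cite{HPW}. The time-one map in the rotating frame has the form $\Phi+w\mapsto\Phi+\mathsf Aw+O(\|w\|^2)$ in $H^1$, and $\mathsf A$ has spectral radius $\varrho>1$. Fix $\varrho_1\in(\varrho,\varrho^2)$, so that $\|\mathsf A^j\|\le C\varrho_1^j$. Consider the real and imaginary parts of approximate eigenvectors for a spectral point of modulus $\varrho$. For each $j_0$ they provide a vector $w$ with
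\[
\|\mathsf A^jw\|\le2\varrho^j\quad(j\le j_0+1),\qquad\|\mathsf A^{j_0+1}w-\mathsf A^{j_0}w\|\ge c\varrho^{j_0},
\]
where $c>0$ is independent of $j_0$. Start from $w_0=\ve\varrho^{-j_0}w$, with $\ve$ small and fixed. By induction the iterates satisfy $\|w_j-\mathsf A^jw_0\|\le C\ve^2\varrho^{2(j-j_0)}$ for $j\le j_0+1$. Hence $\|w_{j_0+1}-w_{j_0}\|\ge c\ve/2$. The map is locally Lipschitz and fixes every point of $\OO$, so $\dist(\Phi+w_{j_0},\OO)\ge c'\ve$. Since $w_0\to0$ as $j_0\to\infty$, the orbit is unstable. \qed

\section{Solitons of small amplitude}
For $\Phi=0$ the system \eqref{lin} decouples. Up to complex conjugation, the two factors of $D$ are values of the function $J_0$, defined like $J$ with $H$ in place of $H_1$. The proof of Lemma \ref{l:green} shows that $J_0(E)\ne0$ for $E\neq0$, and $J_0(0)=\al$. So for $\al>0$ there are no modes at $\ome=\ome_1$, hence none for $\ome$ nearby. This proves Theorem \ref{t:stab}(a).

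From now on $\al=0$. In this section we scale to $L=\pi$ and put $\ve=\max V$. Then $V=\ve\sin^2nx+O(\ve^2)$ on the ring and $\ome=n^2+O(\ve)$. Norms and integrals refer to the core.

We shall use the following observation twice. Suppose that $\ve\to0$ and $\kappa\to0$ along nonzero solutions of \eqref{lin}--\eqref{out} with $\|Va\|=o(\|b\|)$. The equation $-b''+\kappa^2b=V(2b+a)$ shows that, after normalization, $b\to1$ uniformly. Integrating it gives
\begin{equation}\label{thr}
N\kappa\,(1+o(1))=\int V(2b+a).
\end{equation}

\subsection{Instability from the threshold resonance}
We prove Theorem \ref{t:unst}(a). Fix $\ell,N,n$ and write $\la=\ome+\kappa^2$. Then $D$ extends holomorphically to a disc around $\kappa=0$. For $\ve=0$ it equals $J_0(2n^2+\kappa^2)(N\kappa+O(\kappa^2))$. So for small $\ve$ it has a zero $\kappa=o(1)$.

Since $J_0(2n^2)\ne0$, the corresponding solution has $\|a\|\le C\ve\|b\|$. By \eqref{thr}, $N\kappa=2\pi\ve(1+o(1))$, and in particular $\re\kappa>0$. Pairing the first equation in \eqref{lin} with the even free solution at energy $2n^2$ gives
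\[
\ve^{-1}J_0(2n^2)\,a(R)\to\int_{-\pi}^\pi\sin^2(nx)\cos(\sqrt2nx)\,dx=\frac{\sqrt2}n\sin(\sqrt2n\pi)\ne0 .
\]
In \eqref{flux} we have $\im\la=2\re\kappa\im\kappa=O(\ve)\im\kappa$. Hence $\im\kappa$ is positive and of order $\ve^2$. Thus $\la$ is a mode, with $\im\la>0$ of order $\ve^3$. \qed

\subsection{Stabilization by a narrow resonance}
We prove Theorem \ref{t:stab}(b). The idea is to make the term $\int Va$ in \eqref{thr} negative and dominant.

Let $n=1$ and $\ve=N^{-2/3}$, so that $N\ve\to\infty$ and $N\ve^2\to0$ as $N\to\infty$. Let $E_0<E_1<\dots$ be the eigenvalues of $-\partial_x^2-2V$ on even functions on the core, with the Dirichlet condition at $R$. They are simple, continuous in $(\ve,\ell)$, and strictly decreasing in $\ell$. For $\ve=0$, $E_j$ tends to $(j+\frac12)^2$ as $\ell\to0$ and to $0$ as $\ell\to\infty$. So there is $\ell_*$ at which, for $\ve=0$, they take values $E_j^*$ with $E_1^*=2$ and $0<E_0^*<1/4$.

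Let $\psi$ be a real normalized eigenfunction for $E_1^*$. On the ring it is a nonzero multiple of $\cos\sqrt2x$, so
\[
c_1=\int_{-\pi}^\pi\psi\sin^2x\,dx\ne0 .
\]
Fix $0<c_2<c_1^2/(2\pi)$. By the intermediate value theorem we can choose $\ell(N)\to\ell_*$ so that
\begin{equation}\label{tune}
2\ome-E_1=c_2\ve .
\end{equation}
We show that there are no modes for large $N$. The theorem then follows by openness in $\ome$.

Consider even solutions of the scalar problem
\[
-w''-(2V+E)w=f,\qquad w'(R)=iN\sqrt E\,w(R),\qquad\im E\ge0.
\]
The function $a$ solves it with $E=\ome+\la$, and $\bar b$ with $E=\ome-\bar\la$. As $N\to\infty$, with $c>0$ fixed, we have:
\begin{itemize}
\item[(A)] $\|w\|\le C\|f\|$ if $\dist(E,[0,\infty))\ge c$, or if $E$ tends to a positive number different from all the $E_j^*$;
\item[(B)] $\|w\|\le CN\|f\|$ if $\re E\ge c$.
\end{itemize}
The first case of (A) is the resolvent bound for the selfadjoint operator $H-2V$. In the second, suppose $\|w\|=1$ and $f\to0$. Then $w$ is bounded in $H^2$ on each edge and $w(R)=O(1/N)$. A limit would be a Dirichlet eigenfunction, which is excluded. For (B) we may assume $\im E\le1$. The imaginary part of $\langle w,f\rangle$ gives $N|w(R)|^2\le C\|w\|\|f\|$. Solving the ODE backwards from $R$ gives $\|w\|\le C(N|w(R)|+\|f\|)$, uniformly in $E$. These two bounds imply (B).

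Suppose that there are modes along a sequence $N\to\infty$. We may assume that $\re\la\ge0$ and that $\la$ has a finite or infinite limit. Then (B) applies to $a$. If the limit is not $1$, then (A) applies to $\bar b$, unless $\ome-\la\to E_0^*$. In this last case (B) applies to $\bar b$ and (A) to $a$, because $E_0^*<2-E_0^*<E_1^*$. Either way $1\le CN\ve^2$, which is false.

Hence $\la\to1$ and $\kappa\to0$. By (B), $\|Va\|\le CN\ve^2\|b\|$. So \eqref{thr} holds, and it gives $\kappa=O(\ve^2)$. By \eqref{tune}, $\ome+\la-E_1=c_2\ve+O(\ve^4)$. The compactness argument used for (A) shows that
\[
a=\langle\psi,a\rangle\psi+o(1+\|a\|),\qquad|a(R)|\le C(1+\|a\|)/N .
\]
Pair the equation for $a$ with the normalized eigenfunction for $E_1$, which tends to $\psi$, and divide by $\ve$. The boundary term is $O(|a(R)|/\ve)$, and $N\ve\to\infty$. We get $c_2\langle\psi,a\rangle=-c_1+o(1+\|a\|)$. Therefore $a\to-(c_1/c_2)\psi$, and \eqref{thr} yields
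\[
N\kappa/\ve\to2\pi-c_1^2/c_2<0 .
\]
This contradicts $\re\kappa\ge0$. \qed

\section{The tadpole graph with Kirchhoff junction}
Let $N=1$ and $\al=0$. The neck is now part of the tail, so \eqref{out} can be replaced by
\begin{equation}\label{outL}
2a'(L-)=i\zeta a(L),\qquad2b'(L-)=-\kappa b(L),
\end{equation}
and \eqref{flux} holds with $L$ in place of $R$. Our main task is to exclude real modes, and by symmetry we may take $\la\ge0$.

We scale to $m=1$. Then $L=2nK$ and $\Phi=\sqrt2\varphi$, with $\varphi=k\cn(x-K;k)$. We assume $\ome=1-2k^2\ge0$ and write $\ome=\cos\beta$, $0<\beta\le\pi/2$. Note that $4(\varphi'^2+\ome\varphi^2+\varphi^4)=\sin^2\beta$. The mean value $d$ of $2\varphi^2$ satisfies
\[
0<d\le k^2\le\tfrac12,\qquad\ome+d=2\mathsf E/K-1 .
\]

\subsection{Explicit solutions}
We use squared eigenfunctions, as is done for the periodic problem in \cite{DS}. Given $\la>0$, choose $s$ and $p$ with $s^2=\la^2-\sin^2\beta$ and $p^2=\ome-s$. Thus $s$ is real or purely imaginary, and $\re(\la\pm s)>0$. The matrices
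\[
\mathbb U=\begin{pmatrix}ip/2&\varphi\\-\varphi&-ip/2\end{pmatrix},\qquad
\mathbb M=\begin{pmatrix}-s-2\varphi^2&-2(\varphi'+ip\varphi)\\-2(\varphi'-ip\varphi)&s+2\varphi^2\end{pmatrix}
\]
satisfy $\mathbb M'=[\mathbb U,\mathbb M]$ and $\mathbb M^2=\la^2$. So there is $\psi\ne0$ with $\psi'=\mathbb U\psi$ and $\mathbb M\psi=\la\psi$. Two differentiations show that $(a_s,b_s)=(-\psi_1^2,\psi_2^2)$ solves \eqref{lin}.

At the zeros of $\varphi$ this solution is proportional to $(s-\la,s+\la)$, and $(a_s',b_s')=ip(a_s,-b_s)$. A translation by $L$ multiplies it by $e^{-i\Theta}$, where
\begin{equation}\label{Theta}
\Theta=p\int_0^L\frac{\la+s-2\varphi^2}{\la+s+2\varphi^2}\,dx,\qquad\frac{d\Theta}{dp}=\frac{L(s+d)}\la .
\end{equation}
The first formula follows by integrating $\psi_2'/\psi_2$. In the second, $s$ and $\la$ vary with $p$. It is the first order perturbation formula for a Floquet multiplier,
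\[
-\frac i2\frac{d\Theta}{dp}=\int_0^L\operatorname{tr}\Big(\frac{1+\mathbb M/\la}2\,\partial_p\mathbb U\Big)dx.
\]

Let $(a,b)$ correspond to a mode $\la>0$. Its Wronskian with the even part of $(a_s,b_s)$ vanishes. Evaluating it at $L$ gives, for both signs of $s$,
\begin{equation}\label{star}
(\la-s)(2p\sin\Theta-i\zeta\cos\Theta)\,a(L)+(\la+s)(2p\sin\Theta-\kappa\cos\Theta)\,b(L)=0 .
\end{equation}
If $s=0$ and $\ome>0$, then $d\la/ds=0$, so $\partial_s(a_s,b_s)$ is also a solution. In that case the $s$-derivative of \eqref{star}, at fixed $\la,\zeta,\kappa,a,b$, vanishes too.

Set $\tau(s)=2p\tan\Theta$, taking $\re p\ge0$. For $s=i\sigma$, $0<\sigma<\sin\beta$, write $\arg p=-\mu$. Then $\tan2\mu=\sigma/\ome$ and $0<\mu\le\beta/2$.

\begin{lemma}\label{l:theta}
\emph{(a)} If $s\ge\ome$, then $\tau(s)\le0$.

\emph{(b)} If $s=i\sigma$ with $0<\sigma<\sin\beta$, then $\im\Theta<0$. Moreover $\re\Theta$ increases with $\sigma$, and $\Theta\to n\pi$ as $\la\to0$.

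\emph{(c)} If $n=1$ and $0\le s<\ome$, then $\frac{2\pi}3\ome p\le\Theta(s)\le\Theta(-s)<\pi$. The middle inequality is strict for $s>0$, and $d\Theta/ds<0$ at $s=0$.
\end{lemma}

\begin{proof}
(a) Here $p$ is imaginary, and $\Theta$ is a positive multiple of $p$ by \eqref{Theta}.

(b) At $\la=0$, $e^{-i\Theta}$ is a Floquet multiplier of $L_+$ or $L_-$ at zero energy. Since $L_+\Phi'=L_-\Phi=0$, it follows that $\Theta\in\pi\mathbb Z$. By \eqref{Theta} this value is continuous in $k$ and tends to $n\pi$ as $k\to0$, so it equals $n\pi$. Next,
\begin{equation}\label{dsig}
\frac{d\Theta}{d\sigma}=\frac{L(\sigma-id)}{2p\la}
\end{equation}
has argument $\mu-\arctan(d/\sigma)\in(-\pi/2,\beta/2)$, which strictly increases with $\sigma$. As $\im\Theta$ vanishes at both endpoints, it is negative between them.

(c) For $|s|\le\ome$ we have $\la\le1$, so $\Theta\ge L(\ome p-p^3/3)\ge\frac{2\pi}3\ome p$ when $0\le s<\ome$. For $s>0$,
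\[
\Theta(-s)-\Theta(s)=\frac L2\int_{-s}^s\frac{(s'+d)\,ds'}{\sqrt{\ome-s'}\sqrt{s'^2+\sin^2\beta}}>0 .
\]
The sign of $d\Theta/ds$ at $0$ follows from $d>0$. Finally $(s+d)/\la$ is positive only for $p^2<\ome+d$. It increases with $s$ for $s\le\ome$, because $\ome d<\sin^2\beta$, and so it is at most $\ome+d<1$. Hence $\Theta\le L(\ome+d)=2(2\mathsf E-K)<\pi$ for all $p\ge0$.
\end{proof}

\subsection{Absence of real modes}

\begin{lemma}\label{l:real}
There are no real modes for $n=1$ and $0<\ome<1$. For $\ome=0$ and any $n$, there are no real modes $\la\ne0$.
\end{lemma}

\begin{proof}
\emph{Case 1: $\la\ge\ome$ and $\la>0$.} By \eqref{flux}, $a(L)=0$. Then $b(L)\ne0$, and \eqref{star} gives $\tau(\pm s)=\kappa\ge0$. If $s=i\sigma$, then $\tan\Theta=\kappa/(2p)$ has nonnegative imaginary part, against Lemma \ref{l:theta}(b). If $s\ge\ome$, then $\la\ge1$ and $\kappa>0$, against Lemma \ref{l:theta}(a). This settles $\ome=0$.

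From here on $n=1$ and $\ome>0$. If $0\le s<\ome$, Lemma \ref{l:theta}(c) forces $\Theta(\pm s)\in(0,\pi/2)$. It then gives $\tau(s)<\tau(-s)$ for $s>0$, and $\tau'(0)<0$ for $s=0$. Both contradict \eqref{star}.

In the next two cases $0<\la<\ome$. Put $\zeta_\pm=\sqrt{\ome\pm\la}$. By \eqref{flux}, $\zeta_+|a(L)|^2=\zeta_-|b(L)|^2\neq0$. By \eqref{star}, the quantity
\begin{equation}\label{ratio}
\frac{\la+s}{\la-s}\cdot\frac{\tau(s)-i\zeta_-}{\tau(s)-i\zeta_+}=-\frac{a(L)}{b(L)}
\end{equation}
is the same for $\pm s$ and has squared modulus $\zeta_-/\zeta_+$. Here $\tau=\infty$ is allowed.

\emph{Case 2: $s\ge0$.} Let $r=(\la-s)/(\la+s)\in(0,1]$. The condition on the modulus gives
\[
\frac{\tau(s)^2}{\zeta_+\zeta_-}=\frac{\zeta_+\zeta_-}{\tau(-s)^2}=\frac{r^2\zeta_+-\zeta_-}{\zeta_+-r^2\zeta_-}\le r^2 .
\]
So $|\tau(s)|\le r$ and $|\tau(s)|\le r^2|\tau(-s)|$. Since $\sin\beta\le\la<\ome$, we also have $\ome^2>1/2$ and $\ome-s\ge r(\ome+s)$.

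If $\Theta(s)<\pi/2$, then $\tau(s)\ge2p\Theta\ge\frac{4\pi}3\ome^2r>r$, which is impossible. If $\Theta(s)>\pi/2$ and $s>0$, Lemma \ref{l:theta}(c) gives
\[
\Big|\frac{\tau(s)}{\tau(-s)}\Big|>\Big(\frac{\ome-s}{\ome+s}\Big)^{1/2}\ge\sqrt r>r^2,
\]
again impossible. If $\Theta>\pi/2$ and $s=0$, then $\tau'/\tau=-1/(2\ome)+2\Theta'/\sin2\Theta>-1/(2\ome)$. But the left side of \eqref{ratio} has zero derivative and $\tau^2=\zeta_+\zeta_-$. This gives the contradiction
\[
\frac{\tau'}\tau=-\frac2\la\,\frac{\zeta_++\zeta_-}{\zeta_+-\zeta_-}<-\frac2\ome .
\]

\emph{Case 3: $s=i\sigma$, $\sigma>0$.} Now $\tau(-s)=\overline{\tau(s)}$, and the two conditions on \eqref{ratio} become
\begin{equation}\label{two}
|\tau|^2=\zeta_+\zeta_-,\qquad2\sigma(\ome+\zeta_+\zeta_-)\re\tau=(\sigma^2-\la^2)\im\tau .
\end{equation}
Put $\Delta=\pi-\Theta$ and $w=\tan\Delta=-\tau/(2p)$. By Lemma \ref{l:theta}(b) and \eqref{dsig},
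\[
\Delta=\int_0^\la\frac L{2p}\Big(1-\frac{id}\sigma\Big)d\la',\qquad0<\arg\Delta<\frac\beta2,
\]
where $p$ and $\sigma$ are evaluated at $\la'$. Since $|p|^4=1-\la^2$, we have $\zeta_+\zeta_-\le\ome|p|^2$, and so $|w|^2\le\ome/4$. In particular $|\arctan w|<0.55$.

We claim that $\Delta=\arctan w$. It suffices to check that $\re\Delta<\pi-0.55$. If $\ome\ge1/2$, Lemma \ref{l:theta} gives $\re\Theta\ge\frac{2\pi}3\ome^{3/2}>0.7$. If $\ome\le1/2$, then $\la\le1/2$ and $L<4$, while $\sigma^2\ge1/2$ and $|p|^4\ge3/4$ in the integral. Thus $|\Delta|<2$, and the claim follows.

The power series of the arctangent now gives $|\Delta/w-1|\le|w|^2/(3-3|w|^2)\le\ome/9$. As $\im w>0$ and $\ome\le\pi/2-\beta$, we obtain $0<\arg w<\beta/2+\ome\le\pi/2-\mu$. Therefore $-\mu<\arg(-\tau)<\pi/2-2\mu$, which implies
\[
-\frac\sigma{2\ome}<\frac{\im\tau}{\re\tau}<\frac\ome\sigma .
\]
Hence $(\sigma^2-\la^2)\im\tau/\re\tau<\sigma\ome$, contradicting \eqref{two}.

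\emph{Case 4: $\la=0$.} Here $L_+(a+b)=0$, so $a+b$ is a multiple of $\Phi'$ and $(a+b)'(L)=0$. By \eqref{outL}, $(a-b)(L)=0$. A nonzero even solution of $L_-w=0$ has nonzero Wronskian with $\Phi$, so it cannot vanish at $L$. Thus $a=b$. Then \eqref{outL} gives $(a+b)(L)=0$, and $a=b=0$ because $\Phi'(L)\neq0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:unst}}
Return to fixed $L$. For $n=1$ and $0<\ome<\ome_1$, the zeros of $D$ are locally uniformly bounded and never real. Their number in $\im\la>0$ is therefore constant, and it is positive by part (a). It remains to find an unstable mode at $\ome=0$, for every $n$. Such a mode persists for small $|\ome|$.

Suppose that there is none. By Lemma \ref{l:real} the only possible mode is $\la=0$. Write \eqref{lin} as $(\mathcal L-\la\sigma_3)(a,b)=0$, with $\sigma_3=\operatorname{diag}(1,-1)$. For $\la\ne0$, let $\mathcal R(\la)$ be the inverse of $\mathcal L-\la\sigma_3$ on even functions on the ring, with the conditions \eqref{outL}. By \eqref{BS}, $\mathcal R(\la)\to0$ as $\la\to\infty$.

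Let $U(\la)$ and $U'(\la)$ be the values at $x=L$ of the matrix of even solutions and of its $x$-derivative. The determinant of \eqref{outL} is
\[
4\det U'+\sqrt\la\,\rho(\la)-i\la\det U,
\]
with $\rho$ entire. The facts used in Case 4 give $\det U(0)\ne0$ and $\det U'(0)=0$. Since $\det U'$ is even in $\la$, it is $O(\la^2)$. Whether or not $\rho(0)=0$, the determinant has modulus at least $c|\la|$ near $0$. So $\mathcal R(\la)=O(1/|\la|)$ there.

On $(0,L)$ we have $\langle\Phi,L_+\Phi\rangle<0$. By density there is a real even $w\in C_c^\infty(-L,L)$ with $\langle w,L_+w\rangle<0$. Put $\mathbf w=(w,w)$ and
\[
\mathfrak m(\la)=\la\int\sigma_3\mathbf w\cdot\mathcal R(\la)\sigma_3\mathbf w\,dx .
\]
Using $\mathcal R(\la)(\mathcal L-\la\sigma_3)\mathbf w=\mathbf w$ and integrating by parts, we find
\[
\la\,\mathfrak m(\la)=\int\mathcal L\mathbf w\cdot\mathcal R(\la)\mathcal L\mathbf w\,dx-2\langle w,L_+w\rangle .
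\]
So $\mathfrak m$ is bounded and holomorphic in the upper half-plane, and $\im\mathfrak m(it)<0$ for large $t$. On the other hand, for real $\la\ne0$ and $(a,b)=\mathcal R(\la)\sigma_3\mathbf w$,
\[
\im\mathfrak m(\la)=\la\big(\re\zeta\,|a(L)|^2-\im\kappa\,|b(L)|^2\big)\ge0,
\]
because $\zeta=\kappa=\sqrt\la$. This contradicts the Poisson formula. \qed

\section{Further remarks and conclusions}

\subsection{The role of resonances}
In \cite{CFN} the threshold resonance of $H$ was a signature of bifurcation. It also governs the stability of the small embedded solitons. The soliton acts as a shallow well and turns the resonance into a weakly bound state. Two quanta of frequency $\ome$ can then be converted into one bound quantum, of frequency near $0$, and one escaping quantum, of frequency near $2\ome$. A repulsive junction removes the bound state. In Theorem \ref{t:stab}(b) a narrow resonance of the core, placed just below $2\ome$, does the same by making the well effectively repulsive, much as in a Feshbach resonance. On those graphs the first branch is unstable at the smallest amplitudes and stable on an interval of larger ones.

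\subsection{What is not covered}
Theorem \ref{t:crit} says nothing when modes exist but are all real. On the Kirchhoff TG, for $n\ge2$, we have proved instability only near the two ends of the embedded range $[0,\ome_n)$. The conjecture of \cite{NPS} was stated for general power nonlinearities, whereas Lemmas \ref{l:rad} and \ref{l:real} use that the equation is cubic. Finally, we have not determined what the unstable solitons decay to.

\end{document}
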